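# Measuring the meter-scale Shapiro time delay with ring cavities that share their mirrors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proposals to measure the Shapiro time delay of a laboratory mass have relied on gravitational wave detectors. The best projection so far is a one-year signal-to-noise ratio (SNR) of 43, for a 50 tonne rotor beside a 10 km arm of the Einstein Telescope. We describe an interferometer in which four ring cavities share eight mirrors. Motion and thermal deformation of the mirrors cancel in one combination of the ring lengths, while the delay in that combination is 8.4 times that of a single pass. We derive the signal, the residual coupling to the mirrors and the principal noises. With 50 tonnes, present-day coatings and beam spots matched to 1%, an instrument 400 m long has a projected one-year SNR of 400. This corresponds to a statistical error of 0.5% in the post-Newtonian parameter $\gamma$. The projection stays above the previous best for spot mismatches of up to 20%.

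## 1. Introduction

Light that passes a mass is delayed [1]. In a metric theory of gravity the delay, expressed as a length, is

$$\delta\ell=\frac{1+\gamma}{c^2}\int U\,d\ell , \tag{1}$$

where $U>0$ is the Newtonian potential. The parameter $\gamma$ measures the curvature of space and equals 1 in general relativity [2]. Tracking of the Cassini spacecraft gave $\gamma-1=(2.1\pm2.3)\times10^{-5}$ at impact parameters of order $10^9$ m [3]. The delay has never been measured at impact parameters of order one meter.

Ballmer, Márka and Shawhan [4] showed that such a measurement is possible in principle. Their 30 tonne rotor, spinning at 25 Hz beside the Advanced LIGO beams, would give an SNR of 8.7 in one year and determine $\gamma$ to about 25%. They also raised the possibility of a dedicated interferometer, but did not design one. Sullivan *et al* [5] extended the study to third-generation detectors. With 50 tonnes they found one-year SNRs of 29 for Cosmic Explorer and 43 for the Einstein Telescope (ET). The latter gives $\gamma$ to 4.6%, and reaching 1% would take two such rotors and five years.

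A recent proposal [6] quotes much smaller errors for fiber coils held at different heights. Its source is the Earth, so it does not test the field of a nearby mass. Its calculation also holds the coordinate length of the fiber fixed. A fiber of fixed proper length $\ell$ has coordinate length $(1-\gamma U/c^2)\ell$, so its transit time is proportional to $(1+U/c^2)\ell$ and is independent of $\gamma$. We therefore take [5] as the benchmark.

In a gravitational wave detector, a delay in mid-arm looks the same as a displacement of a mirror. The rotor's field, however, varies over a meter, so it distinguishes between beams that leave *the same point of a mirror* in different directions. We use this fact to cancel the mirrors while keeping the delay.

Cancelling the errors of each station in a network is the idea behind closure phase in radio astronomy [7]. Kawamura and Chen introduced displacement-noise-free combinations for gravitational waves [8, 9], and cavity versions followed [10]. Those schemes lose their signal at frequencies far below the inverse light travel time. Chen and Kawamura also noted that stations with many links would need several reflecting surfaces or gratings, and that the thermal motion of separate surfaces might not cancel [9]. Gras *et al* [11] used several modes of one cavity to reject rigid mirror motion, deliberately retaining the coating noise.

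Our contribution is a resonant network that needs only one ordinary mirror per station, cancels coating noise as well as rigid motion, and enhances the Shapiro signal. Sections 2 and 3 describe the interferometer and the rotors. Section 4 derives the signal and noise, and sections 5 and 6 treat systematic effects and implementation. All results are analytic. The SNR is a projection for an unbuilt instrument, and we identify the assumed inputs as they appear.

## 2. The Four-Ring Interferometer

Place eight concave mirrors at the corners of a long box, $x=\pm a$, $y=\pm a$, $z=\pm L/2$. Write $u=x+iy$ for transverse position, and define

$$b=\sqrt2\,a,\qquad \epsilon=b/L\ll1 .$$

At $z=-L/2$, mirrors $A_1,A_1'$ lie at $u=\pm a(1+i)$ and mirrors $A_2,A_2'$ lie at $u=\pm a(1-i)$. Mirrors $B_1,B_1',B_2,B_2'$ have the corresponding positions at $z=L/2$. For $p,q\in\{1,2\}$, ring $(pq)$ carries a traveling wave along

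$$A_p\to B_q\to A_p'\to B_q'\to A_p . \tag{2}$$

If $\Lambda_{pq}$ is its optical round-trip length, the observable is

$$C=\Lambda_{11}+\Lambda_{22}-\Lambda_{12}-\Lambda_{21}. \tag{3}$$

The two positive rings are planar bow-ties, which together use the four long edges and four body diagonals of the box. The two negative rings use the eight diagonals of the long faces. Every mirror belongs to exactly one positive ring and one negative ring.

Mirrors $A_1$ and $A_2$ are partially transmitting, so each ring has one coupler. Light from a single laser, of wavelength $\lambda=2\pi/k$, is divided equally among the rings with a common polarization. The four reflected beams are recombined as in a Mach–Zehnder interferometer. One dark port carries the sign pattern of (3) and is read by homodyne detection. The bright port is recycled.

**Cancellation of mirror noise.** Let the surface of one mirror advance by an arbitrary small amount $h(\mathbf r,t)$. This includes translation, tilt, internal vibration and the effective displacement due to coating fluctuations.

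Let $E_\pm(\mathbf r)$ be the fields of its positive and negative beams on the surface, normalized to unit power and including their transverse phase factors. The two modes are orthogonal, because their directions differ by much more than their divergence. The angles of incidence are close to $\epsilon$, so we set their cosines to 1.

Reflection multiplies the total field by $1-2ikh$. Projecting onto each mode gives the phase shifts

$$\delta\phi_\pm=-2k\,\mathrm{Re}\int h\,E_\pm^*(E_++E_-)\,d^2r .$$

The cross terms describe scattering from one ring into the other. They cancel in the difference, since $\mathrm{Re}\,E_+^*E_-=\mathrm{Re}\,E_-^*E_+$. With $I_\pm=|E_\pm|^2$, the mirror therefore contributes

$$\delta C=-2\int h\,(I_+-I_-)\,d^2r . \tag{4}$$

By (2), each mirror is the same number of passes from the coupler in both of its rings, so the two phase shifts reach the output together. Thus *if the two spots coincide, no small motion or deformation of the mirror changes $C$.*

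We quantify imperfect coincidence by

$$\eta^2=\frac{\int (I_+-I_-)^2\,d^2r}{\int I_+^2\,d^2r}. \tag{5}$$

For Gaussian spots of radius $w$ separated by $s$, direct integration gives $\eta^2=2(1-e^{-s^2/w^2})$. For small offsets, $\eta\simeq\sqrt2\,|s|/w$.

**Existence of the rings.** One surface must satisfy the law of reflection for two rings at nearly the same point. Let all mirrors have radius of curvature $R_c$, and put $g=1-L/R_c$ with $0<|g|<1$. Aim the normal at each corner toward the center of the opposite end face, so that it is inclined to the axis by $\arctan\epsilon$.

The two face diagonals leaving a corner have equal length, and the midpoint of their far ends is that center. The normal therefore bisects them, and the negative rings close exactly on the corners.

For a positive ring, move each spot outward by $s$ in the plane of the bow-tie. The normal there is inclined by $\arctan\epsilon+s/R_c$. It must bisect an edge and a body diagonal, which requires

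$$\arctan\epsilon+\frac{s}{R_c}=\frac12\arctan\frac{2(b+s)}{L}$$

up to terms of order $\epsilon^2s/L$. The left side is $\epsilon-\epsilon^3/3+s/R_c+\dots$ and the right side is $\epsilon-4\epsilon^3/3+s/L+\dots$. Since $g\ne0$, there is a unique small solution,

$$s=\frac{L\epsilon^3}{g}\,[1+O(\epsilon^2)] . \tag{6}$$

The two angles of incidence differ by $O(\epsilon^3)$. The cosines dropped from (4) therefore agree to $O(\epsilon^4)$.

To relative order $\epsilon^2$, every ring is the same stable sequence of mirrors with spacing $L$. All spots thus have the same radius, and the geometry alone produces a mismatch $\eta_0$:

$$w^2=\frac{\lambda L}{\pi\sqrt{1-g^2}},\qquad \eta_0=\frac{\sqrt2\,L\epsilon^3}{|g|\,w}. \tag{7}$$

**Simultaneous resonance.** Moving $A_p$ along its normal changes $\Lambda_{p1}$ and $\Lambda_{p2}$ together. Moving $B_q$ changes $\Lambda_{1q}$ and $\Lambda_{2q}$ together. These motions control the three combinations of lengths orthogonal to $C$. The static value of $C$ must be set by the shape of the box:

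$$C_0=4L\left[1+\sqrt{1+4\epsilon^2}-2\sqrt{1+2\epsilon^2}\right]+O(s^2/L)=-4L\epsilon^4+O(L\epsilon^6). \tag{8}$$

All four rings can resonate at one frequency if $C_0=-\lambda$, that is, if $\epsilon=(\lambda/4L)^{1/4}$. Small residual phases are removed by trimming $b$, which is done by tilting all the mirrors symmetrically.

Our example has $\lambda=1064$ nm, $L=400$ m and $g=-0.91$. This value of $g^2$ is that of the Advanced LIGO arms [12]. It follows that

$$\epsilon=5.08\times10^{-3},\quad a=1.436\ \mathrm m,\quad b=2.031\ \mathrm m,\quad R_c=209\ \mathrm m .$$

The beam radius is $w=18.1$ mm on the mirrors and $w_0=3.8$ mm at the midplane. The spot offset is $|s|=58\ \mu$m, giving $\eta_0=4.5\times10^{-3}$. We *assume* a total effective mismatch $\eta=0.01$, leaving room for the imperfections discussed in section 6. We also give results for larger values.

## 3. Rotating Mass Design

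We use two balanced two-arm rotors of the type introduced in [4]. Their axes are parallel to $z$ at $u=\pm u_0$, where $u_0=a(1+i)/2$, and they extend over $|z|\le5$ m. In the midplane each axis is surrounded by four groups of beams, all at distance

$$D=a/\sqrt2=1.016\ \mathrm m .$$

The rotors turn in phase at $\Omega/2\pi=25$ Hz. The signal frequency is then $\omega/2\pi=50$ Hz, as in [4] and in the best case of [5].

Each arm ends in a steel annular sector of density $\rho=7850$ kg m$^{-3}$, radii $r_1=0.67$ m and $r_2=0.90$ m, and half-angle $\psi=0.44$. The four sectors have total mass $M=4.99\times10^4$ kg. Using polar coordinates $(r,\vartheta)$ about each axis, their total quadrupole moment is

$$Q=\int\rho\,r^2\cos2\vartheta\,dV=M\,\frac{r_1^2+r_2^2}{2}\,\frac{\sin2\psi}{2\psi}=2.75\times10^4\ \mathrm{kg\,m^2}. \tag{9}$$

As in [5], we neglect the mass of the supports.

The center of mass of a sector is 0.765 m from its axis. The centrifugal load is thus $2.4\times10^7$ N per meter of rotor length, compared with $6\times10^7$ N m$^{-1}$ in [4]. A composite wrap 2 cm thick on each side carries this load at the 600 MPa stress adopted there. The stored energy is $M\Omega^2(r_1^2+r_2^2)/4=0.39$ GJ, compared with 1.38 GJ for the 50 tonne rotor of [5].

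The beams come closest at the ends of the rotors, where a body diagonal is 0.965 m from the axis. This leaves 4.5 cm outside the wrap, or nearly twelve beam radii.

The small clearance does not itself increase the signal. The relevant shape factor is $Q/MD^2=0.534$, slightly below the value $(1.5/2.0)^2=0.563$ in [5].

## 4. Signal Analysis

**The signal.** Consider a mass element $dm$ at distance $d$ from a beam whose ends are at distances $z_1,z_2\gg d$. It contributes $G\,dm\,\ln(4z_1z_2/d^2)$ to the integral in (1).

Let the beam have transverse position $u$ as it passes an element at $u_0+v$, so that $d=|u-u_0-v|$. Every beam lies outside the rotor, so the expansion

$$\ln d=\ln|u-u_0|-\mathrm{Re}\sum_{m\ge1}\frac1m\left(\frac{v}{u-u_0}\right)^m$$

converges. Rotation through an angle $\varphi$ multiplies $v$ by $e^{i\varphi}$, so only $m=2$ contributes at frequency $2\Omega$. A slice of the rotor with moment $dQ$ gives

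$$\delta\ell=(1+\gamma)\frac{G\,dQ}{c^2}\,\mathrm{Re}\,\frac{e^{2i\varphi}}{(u-u_0)^2}. \tag{10}$$

This is a harmonic function of $u$, so averaging over a circular beam profile leaves it unchanged.

We now sum over the sixteen beams. In the plane $z=\zeta L/2$, a beam has $x=\pm a$ if its two mirrors have the same $x$, and $x=\pm a\zeta$ otherwise. The same holds for $y$. The beam is negative when exactly one of the two coordinates changes sign along it. The signed distribution of beams is therefore $\mu(x)\mu(y)$, where

$$\mu(x)=\delta(x-a)+\delta(x+a)-\delta(x-a\zeta)-\delta(x+a\zeta). \tag{11}$$

In the midplane the weights are $+4$ at the center, $-2$ at the middle of each side and $+1$ at each corner. Table 1 evaluates the sum.

**Table 1.** Contributions to the weighted sum of $(u-u_0)^{-2}$ in the midplane, with lengths in units of $a/2$.

| $u-u_0$ | Weight of each | Total contribution |
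|---|---|---|
| $-1-i$ | $+4$ | $-2i$ |
| $1+i$ | $+1$ | $-i/2$ |
| $1-i,\ -1+i$ | $-2$ | $-2i$ |
| $-3-i,\ -1-3i$ | $-2$ | $6i/25$ |
| $-3+i,\ 1-3i$ | $+1$ | $3i/25$ |
| $-3-3i$ | $+1$ | $-i/18$ |
| Sum | | $-944i/225$ |

The signs of the four nearest groups alternate around the rotor, just as its quadrupole field does. All nine beams in those groups therefore add constructively. Since $(a/2)^2=D^2/2$, the full sum is $-iK/D^2$, with

$$K=\frac{1888}{225}=8.39 . \tag{12}$$

The second rotor gives the same sum, by the symmetry $u\to-u$. Setting $\varphi=\pi/4+\Omega t$, we obtain

$$\delta C(t)=C_1\cos\omega t,\qquad C_1=(1+\gamma)\,K\,\frac{GQ}{c^2D^2}. \tag{13}$$

For $\gamma=1$ the amplitude is $C_1=3.32\times10^{-22}$ m. The same mass gives $4.18\times10^{-23}$ m in [5].

Three small corrections have been omitted:

- The sum is even in $\zeta$, and expanding (11) multiplies $K$ by $1+0.11\zeta^2+O(\zeta^4)$. Here $|\zeta|\le0.025$.
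- The slopes and finite lengths of the beams enter at relative order $\epsilon^2$.
- The light travel time shifts the phase of successive passes by $\omega L/c=4\times10^{-4}$.

Each is calculable and changes $C_1$ by less than 0.1%. We also discard the higher harmonics, which could only increase the SNR.

**Quantum noise.** All spectral densities below are one-sided and refer to $C$. Let each ring have coupler transmission $T\ll1$ and circulating power $P$. Its half-linewidth is $\Gamma=cT/8L$, and its incident photon flux is $n=TP/4\hbar ck$.

On resonance, a length change $\delta\Lambda$ shifts the reflected phase by $(4k/T)\,\delta\Lambda/(1-i\omega/\Gamma)$. The dark-port field is half the signed sum of the four reflected fields. Its phase quadrature therefore contains the signal

$$\frac{2k\sqrt n}{T}\,\frac{\delta C}{1-i\omega/\Gamma}.$$

In this normalization the vacuum has spectral density $1/2$. Hence

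$$S_{\rm q}=\frac{\hbar cT}{2kP}\left(1+\frac{\omega^2}{\Gamma^2}\right)\ \ge\ \frac{8\hbar L\omega}{kP}, \tag{14}$$

with equality at $\Gamma=\omega$. We adopt that value, which gives $T=3.35\times10^{-3}$.

We take $P=375$ kW, so that each mirror reflects a total of 750 kW, the Advanced LIGO design value [12]. Then $S_{\rm q}^{1/2}=6.9\times10^{-21}$ m Hz$^{-1/2}$.

The amplitude fluctuations conjugate to the readout raise the power in the positive rings and lower it equally in the negative rings. They exert no net force on any mirror, so phase squeezing carries no radiation-pressure penalty. We assume 6 dB of observed squeezing. This level has been reached at kilohertz frequencies in GEO 600 [13] and exceeded at our frequency on a tabletop [14]. It reduces the quantum noise to $3.5\times10^{-21}$ m Hz$^{-1/2}$.

**Coating thermal noise.** For a thin coating on a mirror much larger than the beam, the Brownian noise power is proportional to the integral of the square of the readout profile [15]. By (4), the profile here is $I_+-I_-$. Eight independent mirrors therefore give

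$$S_{\rm c}^{1/2}=2\sqrt8\;\eta\,x_{\rm c}, \tag{15}$$

where $x_{\rm c}\propto1/w$ is the displacement noise seen by a single Gaussian beam.

Direct measurement of the Advanced LIGO end-mirror coating implies $x_{\rm c}=7.5\times10^{-21}(100\,\mathrm{Hz}/f)^{0.45}$ m Hz$^{-1/2}$ for $w=62$ mm [16]. Scaling to our beam at 50 Hz gives $x_{\rm c}=3.5\times10^{-20}$ m Hz$^{-1/2}$. Thus $S_{\rm c}^{1/2}=2.0\times10^{-19}\,\eta$ m Hz$^{-1/2}$.

**Residual gas.** Fluctuations of the gas along the beams do not cancel. For molecules of number density $n_g$, polarizability $\alpha$ and most probable speed $v_0$, the low-frequency path noise of one pass is [17]

$$S_{\rm pass}=\frac{4n_g(2\pi\alpha)^2}{v_0}\int\frac{dz}{w(z)} . \tag{16}$$

The Rayleigh range is $z_R=43.4$ m, and the integral is $(2z_R/w_0)\,\mathrm{arsinh}(L/2z_R)=5.1\times10^4$.

We assume room-temperature hydrogen at $10^{-7}$ Pa, for which $n_g=2.5\times10^{13}$ m$^{-3}$, $\alpha=8\times10^{-31}$ m$^3$ and $v_0=1.56$ km s$^{-1}$. Sixteen passes then give $1.15\times10^{-21}$ m Hz$^{-1/2}$. We round this to $1.2\times10^{-21}$ m Hz$^{-1/2}$ to cover the short regions where beams cross.

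**Technical noise.** The remaining couplings of rigid motion follow from (4). If the two rings at a mirror differ in gain by a fraction $\kappa$, a normal displacement $x$ contributes $2\kappa x$. A tilt $\theta$ contributes at most $2|s|\theta$, and a lateral displacement $y$ acts as a tilt $y/R_c$.

A path change $\xi$ in the feed optics outside a ring shifts the phase by $k\xi$ without resonant gain. At $\Gamma=\omega$ it is equivalent to $\delta C=\sqrt2\,T\xi/4$.

Table 2 turns these couplings into requirements. We use $\kappa=10^{-3}$ and $|s|=0.13$ mm, the largest offset compatible with $\eta=0.01$. Gain mismatch mixes in only the three other combinations of ring lengths. These are measured separately, so $\kappa$ can be reduced by subtraction.

**Table 2.** Requirements at 50 Hz, for eight independent mirrors and four independent feed paths.

| Disturbance | Allowed level (Hz$^{-1/2}$) | Coupling | Noise ($10^{-21}$ m Hz$^{-1/2}$) |
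|---|---|---|---|
| Normal motion | $10^{-19}$ m | $2\sqrt8\,\kappa$ | 0.6 |
| Tilt | $10^{-18}$ rad | $2\sqrt8\,s$ | 0.7 |
| Lateral motion | $10^{-16}$ m | $2\sqrt8\,s/R_c$ | 0.4 |
| Feed path | $5\times10^{-19}$ m | $T/\sqrt2$ | 1.2 |

The first requirement is the level specified for the Advanced LIGO suspensions at 10 Hz [12], and we need it only at 50 Hz. Quantum radiation pressure lies well within it. Each beam exerts a force of spectral density $16\hbar kP/cT$, and two beams move a 40 kg mirror by $2\times10^{-20}$ m Hz$^{-1/2}$.

The entries of table 2 add in quadrature to $1.6\times10^{-21}$ m Hz$^{-1/2}$. We allow $2.0\times10^{-21}$ m Hz$^{-1/2}$ in total, reserving the remainder for laser noise, scattered light and substrate thermal noise. Substrate noise is also suppressed by (4). This allowance is a design requirement and is not a derived performance.

**Result.** The quantum, coating, gas and technical terms add to $S_C^{1/2}=4.6\times10^{-21}$ m Hz$^{-1/2}$. For an integration time $\tau$,

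$$\mathrm{SNR}=C_1\sqrt{\frac{\tau}{S_C}}\simeq400\left(\frac{\tau}{1\ \mathrm{yr}}\right)^{1/2},\qquad \sigma_\gamma=\frac{2}{\mathrm{SNR}} . \tag{17}$$

Table 3 compares this with earlier work and shows its dependence on the two main optical assumptions.

**Table 3.** One-year projections, all for a 25 Hz spin frequency. The errors are statistical.

| Instrument | Length | Mass | SNR | $\sigma_\gamma$ |
|---|---|---|---|---|
| Advanced LIGO [4] | 4 km | 30 t | 8.7 | 25% |
| Cosmic Explorer [5] | 40 km | 50 t | 29 | 6.9% |
| ET [5] | 10 km | 50 t | 43 | 4.6% |
| **Four rings, $\eta=0.01$** | **0.4 km** | **50 t** | **400** | **0.5%** |
| Four rings, $\eta=0.03$ | 0.4 km | 50 t | 250 | 0.8% |
| Four rings, $\eta=0.01$, no squeezing | 0.4 km | 50 t | 245 | 0.8% |
| Four rings, $\eta=0.1$, no squeezing | 0.4 km | 50 t | 88 | 2.3% |

The SNR falls to 43 only when $S_C^{1/2}$ reaches $4.3\times10^{-20}$ m Hz$^{-1/2}$. Either $\eta$ or the technical noise could therefore be twenty times its assumed value before the advantage over ET is lost.

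The shared spots are essential. With separate spots, $\eta=\sqrt2$, and coating noise would limit the same sixteen beams to an SNR below 7.

## 5. Possible systematic uncertainties

An SNR of 400 measures $C_1$ to 0.25%. Individual systematic effects should thus be known to about 0.1%, or $3\times10^{-25}$ m.

**Geometry and calibration.** The signal scales as $Q/D^2$. An error of 0.3 mm in the rotor radius or in $D$ contributes less than 0.1%. A common transverse shift of the beams has no first-order effect, because the two rotors are placed symmetrically. The rotors stretch by a few millimeters when spun up, so their radii must be measured at speed. The moment of the supports must also be included.

The readout cannot be calibrated by pushing on a cavity mirror. It can be calibrated by modulating one feed path and measuring the ring linewidths, both to about 0.1%.

**Newtonian attraction.** At axial distance $Z$ and transverse distance $W\ll Z$ from a rotor, the oscillating potential has amplitude $3GQW^2/4Z^5$. The axial and transverse amplitudes of a free mirror are then

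$$x_N=\frac{15\,GQW^2}{4\,\omega^2Z^6},\qquad y_N=\frac{3\,GQW}{2\,\omega^2Z^5}. \tag{18}$$

The first expression agrees with [4]. For $Z=200$ m and $W\le3D$, they give $x_N\lesssim1\times10^{-23}$ m and $y_N\lesssim3\times10^{-22}$ m. The induced tilts are of order $10^{-23}$ rad.

All of these motions are subject to (4). Even if the eight mirrors add coherently, the dominant term is $16\kappa x_N$, and the total is below $2\times10^{-25}$ m. A feed path change as large as $y_N$ would contribute about 0.1% of the signal. It can be calculated from the layout and subtracted.

**Vibration and scattered light.** Rotor vibration that reaches the cavity mirrors is attenuated by their suspensions and then rejected by (4). Light scattered from a vibrating wall near the rotors has no such protection.

As in [4], these walls must be shadowed by isolated baffles placed well away from the rotors. We have not calculated the remaining coupling, which depends on the baffle design and on measured mirror surfaces. We regard it as the main open systematic question.

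Two checks are available. Turning one rotor by $90^\circ$ relative to the other nulls (13) while both continue to spin. In addition, $C_1$ is independent of spin frequency once stretching is accounted for, whereas mechanical couplings generally are not.

## 6. Engineering considerations

The requirement peculiar to this instrument is the matching of the spots. It depends on alignment, mirror figure and tuning.

**Alignment.** There are enough controls to preserve the overlap on all eight mirrors. For small mirror tilts $\boldsymbol\theta_j$, successive spot displacements around a ring obey

$$\mathbf X_{j+1}+\mathbf X_{j-1}-2g\,\mathbf X_j=2L\,\boldsymbol\theta_j .$$

The spots on $A_p$ and $A_p'$ therefore depend on the far mirrors only through $\boldsymbol\theta_{B_q}+\boldsymbol\theta_{B_q'}$. Their overlap is unchanged if this sum is the same for $q=1$ and $q=2$, and likewise with the ends exchanged. These are four scalar conditions on sixteen tilts. The offsets are of order $L\theta/(1-g^2)$, so the conditions must hold to about 10 nrad.

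**Mirror figure.** A figure error of rms height $\sigma$ over the beam scatters an amplitude $2k\sigma$ into other modes. This is $1.2\times10^{-3}$ for $\sigma=0.1$ nm. The ring multiplies a mode of order $N$ by $1/|2\sin(2N\arccos g)|$, which is less than 2 for $1\le N\le10$. As a rough guide, $\eta=0.01$ calls for mirrors that agree to one or a few tenths of a nanometer over the illuminated area.

Axisymmetric thermal distortion common to all mirrors changes the four modes alike and does not contribute. Unequal absorption and point absorbers do contribute, as does static scattering among the rings. The intensity is about ten times the Advanced LIGO design value, so maintaining the match at full power is the hardest optical task. A prototype could measure $\eta$ without any rotors.

**Tuning.** The cross terms that cancel in (4) survive in the amplitude quadrature. Their profile is $2\,\mathrm{Im}\,E_+^*E_-$, whose norm is $\sqrt2$ times that of $I_+$. A quadrature error $\chi$ therefore acts as an additional mismatch $\sqrt2\chi$.

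The homodyne angle, and the detunings in units of $\Gamma$, should be held to about $3\times10^{-3}$. By (8), this requires a slow servo that holds $b$ to about 1 $\mu$m.

**Power and vacuum.** Each ring needs 314 W of incident light, supplied by power recycling. A loss of 20 ppm per reflection would consume 120 W in total.

The 4.5 cm clearance must accommodate the wall between the rotor enclosure and the beam vacuum. The rotors can be built in synchronized sections, as proposed in [4], with supports entering between the beams. Their bearings and containment would need a separate study.

## 7. Discussion

Four ring cavities on eight shared mirrors can separate the Shapiro delay of a nearby mass from the motion of the mirrors. The cancellation (4) holds for arbitrary small surface deformations, and the geometry permits it up to the third-order offset (6). The same arrangement multiplies the delay by 8.39.

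Under the stated assumptions, the SNR is nine times the best previous projection at equal mass and spin frequency. The instrument is 25 times shorter than ET, and its rotors store less than a third of the energy. It would match one year of ET data in about four days and reach a 1% statistical error on $\gamma$ in three months.

Smaller versions are possible. At fixed $g$ and $P$, condition (8) is preserved if axial dimensions scale as $L$ and transverse dimensions as $L^{3/4}$. The mass and signal then scale as $L^{5/2}$. Choosing $\omega\propto1/L$ leaves the quantum noise unchanged and the coating noise nearly so.

A 100 m instrument would thus use 1.6 tonnes of steel spinning at 100 Hz, with twice the rotor stress and $\eta_0=6.4\times10^{-3}$. For the same total $\eta$ and technical allowance, its one-year SNR would be about 12. This exceeds the original projection for 30 tonnes at Advanced LIGO, so a first detection of the meter-scale delay need not depend on a gravitational wave observatory.
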